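# A short proof of boundary regularity for the capillarity one-phase Bernoulli problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ferreri, Tortone and Velichkov studied the one-phase Bernoulli problem with a prescribed flux through the wall of a container. Under their hypotheses, we give short proofs that minimizers are Lipschitz and that the free boundary is $C^{1,\alpha}$ up to the wall, outside a closed singular set. We bound the dimension of this set by $d-4$ for all contact angles. We reach their bound $d-5$ only for angles close to $\pi/2$, so in general we fall one dimension short of their statement. Their classification of cones in dimensions three and four appears to be incomplete, for two reasons that we explain. Dimension three is settled here with a different test function.

## 1. Introduction

The non-negative minimizers of the Alt–Caffarelli functional
$$\int |\nabla u|^2+\mathbf 1_{\{u>0\}}\tag{1.1}$$
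are harmonic where they are positive and satisfy $|\nabla u|=1$ on their free boundary. Their interior regularity was developed in [AC, W, CJK, JS, D]; see also the book [V]. In [FTV], Ferreri, Tortone and Velichkov added a non-homogeneous Neumann condition on a fixed wall. This forces the free boundary to meet the wall at a prescribed angle, as the surface of a liquid drop does. The present paper revisits their regularity theorem.

### 1.1. Notations and assumptions

Let $d\ge2$ and $\mathbb H=\{x_d\ge0\}$. The hyperplane $\{x_d=0\}$ is the *wall*. We write $B_r^+(x)=B_r(x)\cap\mathbb H$ and $B_r'=B_r\cap\{x_d=0\}$.

The data are a symmetric uniformly elliptic matrix $A$ on $B_1^+$, a function $Q$ on $B_1^+$ with $\inf Q>0$, and a function $\beta$ on $B_1'$. All are of class $C^{0,\delta}$. We set $a=\sqrt{e_d\cdot Ae_d}$ and assume
$$m(x):=\frac{\beta(x)}{a(x)\sqrt{Q(x)}}\in(-1,1)\qquad\text{on }B_1'.\tag{1.2}$$

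### 1.2. Variational formulation

A *competitor* for $u$ in a ball or half-ball is a non-negative $H^1$ function that agrees with $u$ on the spherical part of the boundary. A non-negative $u\in H^1(B_1^+)$ is a *minimizer* if no competitor has smaller energy
$$\mathcal F(u)=\int_{B_1^+}\big(\nabla u\cdot A\nabla u+Q\mathbf 1_{\{u>0\}}\big)+\int_{B_1'}2\beta u .$$
We denote by $\Omega_u$ the set $\{u>0\}$ and by $\Gamma_u$ its boundary relative to $B_1^+$. The *contact set* is $\Gamma_u'=\Gamma_u\cap\{x_d=0\}$.

### 1.3. Regularity of the free boundary

**Theorem 1.1.** *Let $u$ be a minimizer of $\mathcal F$ and assume (1.2). Then $u$ is locally Lipschitz in $B_1^+$, up to the wall, and $\Omega_u\cap B_1'$ is open in $B_1'$. The contact set is a disjoint union $\mathrm{Reg}(u)\cup\mathrm{Sing}(u)$ with the following properties.*

*(i) $\mathrm{Reg}(u)$ is relatively open. Near each of its points, $\Gamma_u$ is a $(d-1)$-dimensional $C^{1,\alpha}$ manifold with boundary. Its boundary is the $(d-2)$-dimensional $C^{1,\alpha}$ manifold $\Gamma_u'$.*

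*(ii) $\mathrm{Sing}(u)$ is closed in $B_1'$. There is a universal $d^*\ge4$ such that $\mathrm{Sing}(u)$ is empty if $d<d^*$, locally finite if $d=d^*$, and of Hausdorff dimension at most $d-d^*$ if $d>d^*$.*

*(iii) There is a universal $m_0>0$ such that, if $|m|\le m_0$ on $B_1'$, then (ii) holds with $d^*$ replaced by the critical dimension $k^*\ge5$ of (1.1).*

The theorem also applies in a $C^{1,\delta}$ container. Flattening a wall $\{x_d=\psi(x')\}$ multiplies $\beta$ by $a=\sqrt{1+|\nabla\psi|^2}$, so $m=\beta/\sqrt Q$ in terms of the original data. At regular points the positivity set opens at the angle $\arccos(-m)$.

### 1.4. What is not proved here

Theorem 1.3 of [FTV] asserts (i) and (ii) with $d^*\ge5$. **We do not obtain $d^*\ge5$ when $|m|>m_0$.** The missing fact is the flatness of minimizing cones in $\mathbb R^4$ for those angles.

In [FTV, Section 9], dimensions three and four are treated with the Hessian test functions of Jerison and Savin [JS]. We could not justify two steps of that argument.

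1. The method needs the free boundary to have mean curvature $H\ge0$. In [FTV, Lemma 9.5] this is deduced from the claim that $\partial_{jdd}u=0$ on the wall for $j<d$. The claim does not follow from $\partial_du=m$. For instance,
$$u=mx_3+|x|-x_3\operatorname{artanh}(x_3/|x|)$$
is one-homogeneous, harmonic off the $x_3$-axis, and has $\partial_3u=m$ on the wall. Yet $\partial_{33}u=-1/|x|$.

2. Lemma 9.6 of [FTV] requires a subsolution that is $C^1$ up to the contact set. It is applied to a power of a norm of $D^2u$, although only $C^{1,\alpha}$ regularity is known there. For $m>0$, the linearized problem has the solution $\rho^\gamma\cos\gamma\theta$ with $1<\gamma<2$ (Section 7.1). Every positive power of the norm of its Hessian has infinite Dirichlet energy near the edge.

We do not claim that the bound $d^*\ge5$ is false. Our argument in dimension three needs neither a sign for $H$ nor a bound on $D^2u$. No result of [FTV] is used below.

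## 2. Main steps of the proof of Theorem 1.1

### 2.1. The free boundary away from the wall

Let $k^*$ be the least dimension in which (1.1) has a non-zero one-homogeneous global minimizer not of the form $(e\cdot x)^+$. Then $k^*\ge5$ by [CJK, JS]. The recent preprint [O] gives $k^*=7$, but we do not rely on it.

If $d<k^*$, the free boundary of a local minimizer of (1.1) is an analytic hypersurface with $\{u>0\}$ on one side. Moreover, $u$ is analytic up to it and $|\nabla u|=1$ on it [AC, KN, W]. These are the only free boundary results that we quote.

### 2.2. The model functional

As De Philippis and Maggi [DM] do for capillary surfaces, we turn the wall term into a volume integral. For a constant $m\in(-1,1)$ let $s=\sqrt{1-m^2}$ and
$$J_m(v,E)=\int_{E\cap\{v>0\}}\big(|\nabla v|^2-2m\,\partial_dv+1\big)=\int_{E\cap\{v>0\}}\big(|\nabla v-me_d|^2+s^2\big).$$
The integrand is comparable to $1+|\nabla v|^2$.

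Let $D$ be $B_R^+$ or $B_R$, and let $v\ge0$ on $D$.

- We call $v$ a *$\sigma$-minimizer* if $J_m(v,D)\le J_m(w,D)+\sigma$ for every competitor $w$.
- We call $v$ *$L$-controlled* if it is $L$-Lipschitz and $\sup_{D\cap B_r(x)}v\ge r/L$ whenever $x\in\overline{\Omega_v}$ and $B_r(x)\subset B_R$. Here $L\ge 1$.

Let $M_x$ be the upper triangular matrix with positive diagonal such that $M_xM_x^T=A(x)$. It preserves $\mathbb H$ and is $C^{0,\delta}$ in $x$. The rescalings of $u$ are
$$u_{x,r}(y)=\frac{u(x+rM_xy)}{r\sqrt{Q(x)}}.$$

### 2.3. Lipschitz continuity, non-degeneracy and blow-up limits

**Proposition 2.1.** *A minimizer $u$ is locally Lipschitz in $B_1^+$. For every $x_0\in B_1'$ there are $L$ and $r_0$ such that $u_{x_0,r}$ is $L$-controlled in $B^+_{r_0/r}$ for all $r\le r_0$. Global minimizers of $J_m$ with $|m|\le1-\kappa$ are $L$-controlled in every half-ball, with $L=L(d,\kappa)$.*

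By a *cone* we mean a non-zero one-homogeneous global minimizer of $J_m$ on $\mathbb H$. It is *flat* if it equals $(p\cdot x)^+$ for some $p$ in
$$S_m=\{p\in\mathbb R^d:\ |p|=1,\ p_d=m\}.$$

**Proposition 2.2.** *Let $x_0\in\Gamma_u'$ and $r_k\to0$. A subsequence of $u_{x_0,r_k}$ converges locally uniformly to a cone for $J_{m(x_0)}$.*

We put $x_0$ in $\mathrm{Reg}(u)$ if one of these limits is flat, and in $\mathrm{Sing}(u)$ otherwise.

### 2.4. Epsilon-regularity

**Theorem 2.3.** *Given $d,\delta,\kappa,L$, there are $\varepsilon,\alpha>0$ with the following property. Let $|m|\le1-\kappa$, and let $u$ be an $L$-controlled minimizer of $\mathcal F$ in $B_1^+$ with $0\in\Gamma_u'$. Suppose that $(A,Q,\beta)$ is $\varepsilon$-close to $(\mathrm{Id},1,m)$ in $C^{0,\delta}$, and that $|u-(p\cdot x)^+|\le\varepsilon$ for some $p\in S_m$.*

*Then all contact points near $0$ are regular. After a rotation that fixes $e_d$, the set $\Omega_u$ coincides near $0$ with $\{x_1>\psi(x_2,\dots,x_d),\ x_d\ge0\}$, where $\psi\in C^{1,\alpha}$.*

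We use De Silva's improvement of flatness [D], and we compare with barriers through the energy, as De Silva and Savin do [DS]. The barriers come from explicit solutions in a wedge. This removes the viscosity formulation, the partial Harnack inequality and the regularity theory for viscosity solutions of the linearized problem, all of which are needed in [FTV].

### 2.5. One-homogeneous global minimizers

**Theorem 2.4.** *If $d\in\{2,3\}$ and $|m|<1$, every cone is flat.*

### 2.6. Proof of Theorem 1.1

Lipschitz continuity is contained in Proposition 2.1. At a regular point, some rescaling satisfies the hypotheses of Theorem 2.3 (see Section 3). This gives (i) and shows that $\mathrm{Sing}(u)$ is closed. The same theorem has the following consequence.

$(*)$ *Let $u_k\to v$ be $L$-controlled minimizers whose coefficients tend to $(\mathrm{Id},1,m)$ in $C^{0,\delta}_{\rm loc}$, with $|m|<1$. If $x_k\in\mathrm{Sing}(u_k)$ and $x_k\to x$, then $x\in\mathrm{Sing}(v)$.*

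Indeed, $x\in\Gamma_v'$ by Lemma 6.1. If $x$ were regular, Theorem 2.3 would apply to $u_k(x_k+r\,\cdot)/r$ for a suitable $r$ and all large $k$.

Let $d^*(m)$ be the least dimension in which $J_m$ has a non-flat cone, and set $d^*=\min_m d^*(m)$. By Theorem 2.4 and Lemma 6.2, $d^*\ge4$. We now run Federer's dimension reduction (compare [V, Chapter 10]). Let $n$ be an integer with $n\le d^*(m(x))$ for all $x\in B_1'$.

If $d<n$, there are no singular points by definition.

If $d=n$, suppose that singular points $x_k\ne x_0$ tend to $x_0\in B_1'$. Blow up at the scales $|x_k-x_0|$. By $(*)$, the limit has a singular point other than the origin. Lemma 6.2 then gives a non-flat cone in dimension $n-1$, a contradiction.

If $d>n$, suppose that $\mathcal H^t(\mathrm{Sing}(u))>0$ for some $t>0$. Blow up at a point where this set has positive upper $\mathcal H^t_\infty$-density. By $(*)$, the limit $v$ satisfies $\mathcal H^t(\mathrm{Sing}(v))>0$. If $v$ is invariant along a horizontal subspace of dimension $j<t$, repeat the step at a point outside that subspace. By Lemma 6.2 this adds a direction of invariance. We end with a non-flat cone in dimension $d-j$ with $j\ge t$. Hence $t\le d-n$.

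Taking $n=d^*$ proves (ii).

For (iii) we must show that $d^*(m)\ge k^*$ when $|m|$ is small. Otherwise there are non-flat cones $v_k$ for $J_{m_k}$, with $m_k\to0$, in a fixed dimension below $k^*$. By Proposition 2.1 and Lemma 6.1, a subsequence converges to a cone $v$ for $J_0$. The even reflection of $v$ minimizes (1.1), because each half of a competitor is a competitor for $v$. It therefore equals $(e\cdot x)^+$, and evenness gives $e_d=0$. So $v$ is flat, contradicting $(*)$. ∎

## 3. Change of variables

Let $w$ be a competitor for $u$. Integration along vertical lines gives
$$\int_{B_1'}\beta\,(w-u)=-\int_{B_1^+}\beta(x')\,\partial_d(w-u).$$
Thus minimizing $\mathcal F$ is the same as minimizing
$$\int_{\{w>0\}}\big(\nabla w\cdot A\nabla w-2\beta(x')\,\partial_dw+Q\big).\tag{3.1}$$

Let $x\in B_1'$. The last row of $M_x$ is $a(x)e_d^T$. Hence $u_{x,r}$ minimizes a functional of the form $\mathcal F$ with coefficients
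$$M_x^{-1}AM_x^{-T},\qquad \frac{Q}{Q(x)},\qquad\frac{\beta}{a(x)\sqrt{Q(x)}},$$
where $A,Q,\beta$ are evaluated at $x+rM_xy$. These coefficients lie within $CNr^\delta$ of $(\mathrm{Id},1,m(x))$ in $C^{0,\delta}(B_1^+)$, where $N$ bounds the Hölder seminorms of the data.

**Lemma 3.1.** *If $x\in B_1'$ and $u_{x,r}$ is $L$-Lipschitz in $B_1^+$, then it is a $CNr^\delta$-minimizer of $J_{m(x)}$ there. If $x_d\ge ra(x)$, the same holds in the full ball $B_1$, with $J_0$.*

*Proof.* Only competitors with $J_m(w)\le J_m(u_{x,r})$ matter, and these satisfy $\int|\nabla w|^2\le C(d,L)$. On such functions, the rescaled functional (3.1) differs from $J_m$ by at most $CNr^\delta$. In a full ball there is no wall term. ∎

## 4. Lipschitz continuity

Let $x\in\mathbb H$ and $B_r(x)\Subset B_1$. Let $h_{x,r}\ge0$ minimize $\int\nabla h\cdot A\nabla h$ among the functions equal to $u$ outside $B_r(x)$. After even reflection, $h_{x,r}$ solves a uniformly elliptic equation in divergence form in all of $B_r(x)$. The local bound, continuity and Harnack inequality of De Giorgi and Moser [GT, Chapter 8] therefore apply to it.

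Comparing $u$ with $h=h_{x,r}$ in (3.1), we find
$$\int\nabla(u-h)\cdot A\nabla(u-h)\le Cr^d+C\int|\nabla(u-h)| .$$
By the inequalities of Young and Poincaré,
$$r^{-d}\int_{B_r^+(x)}|u-h_{x,r}|^2\le Cr^2.\tag{4.1}$$

Let $y\in B^+_{r/2}(x)$. The difference $h_{x,r}-h_{y,r/2}$ is a solution in $B_{r/2}(y)$. By (4.1) and the local bound,
$$|h_{x,r}(y)-h_{y,r/2}(y)|\le Cr .$$
Apply this again with $x=y$ at the radii $2^{-k}r$, and sum. The local bound and (4.1) also give $h_{y,t}(y)\to u(y)$ as $t\to0$ at every $L^2$-Lebesgue point. Therefore
$$|u-h_{x,r}|\le Cr\qquad\text{a.e. in }B^+_{r/2}(x).$$
Since $h_{x,r}$ is continuous and $r$ is arbitrary, $u$ is continuous. Harnack's inequality for $h_{x,r}$ now yields
$$c\,u(x)-Cr\le u\le C\big(u(x)+r\big)\qquad\text{in }B^+_{r/2}(x).$$

If $u(x)>0$, take $r=c'u(x)$, with $c'$ small and locally uniform in $x$. Then $0<u\le Cr$ in $B^+_{r/2}(x)$. There $u$ solves $\operatorname{div}(A\nabla u)=0$, with $e_d\cdot A\nabla u=\beta$ on the wall. The Schauder estimate gives $|\nabla u(x)|\le C$, so $u$ is locally Lipschitz.

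For global minimizers of $J_m$ all radii are allowed, and $C$ depends only on $d$.

## 5. Non-degeneracy

We finish the proof of Proposition 2.1 with Widman's hole-filling trick. By Section 3 we may assume that $x_0=0$, $A(0)=\mathrm{Id}$, $Q(0)=1$ and $|\beta(0)|<1$. Near $0$, the integrand of (3.1) is then comparable to $1+|\nabla w|^2$.

Let $B_r(x)$ lie in this neighbourhood, and suppose that $u\le\eta r$ in $B_r^+(x)$. Set
$$e(t)=\int_{B_t^+(x)\cap\Omega_u}(1+|\nabla u|^2).$$
For $t+\eta r\le r$, take a cut-off $\chi$ that vanishes in $B_t(x)$, equals $1$ outside $B_{t+\eta r}(x)$, and has $|\nabla\chi|\le1/(\eta r)$. Then $|\nabla(\chi u)|\le|\nabla u|+1$. Comparison with $\chi u$ gives
$$e(t)\le C\big(e(t+\eta r)-e(t)\big).$$
So $e(t)\le\vartheta\,e(t+\eta r)$ with $\vartheta<1$ independent of $\eta$. Iterating, we obtain
$$e(r/2)\le C\vartheta^{1/(2\eta)}r^d.$$

If $u>\eta r/4$ at some point of $B^+_{r/4}(x)$, the Lipschitz bound gives $e(r/2)\ge c\eta^dr^d$. This is impossible for small $\eta$. Hence $u\le\eta r/4$ in $B^+_{r/4}(x)$, and repeating the argument shows that $u(x)=0$.

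Consequently $\sup_{B_r^+(x)}u\ge\eta r$ for $x\in\Omega_u$, and by continuity for $x\in\overline{\Omega_u}$. For global minimizers of $J_m$ with $|m|\le1-\kappa$, the constant $\eta$ depends only on $d$ and $\kappa$. ∎

## 6. Blow-up sequences and blow-up limits

### 6.1. Compactness

**Lemma 6.1.** *Let $v_k$ be $L$-controlled $\sigma_k$-minimizers of $J_{m_k}$ in $B_R^+$. Suppose that $\sigma_k\to0$, $m_k\to m$ and $v_k\to v$ uniformly. Then $v$ is $L$-controlled and minimizes $J_m$ in $B_r^+$ for $r<R$. Limits in $B_R$ of points of $\Gamma_{v_k}$ belong to $\Gamma_v$.*

*Proof.* The control and the last assertion follow from uniform convergence and non-degeneracy.

Let $w$ be a competitor for $v$ in $B_r^+$. Extend it to $B^+_{r+t}$ by $\chi v+(1-\chi)v_k$, where $\chi$ goes from $1$ to $0$ across the shell. The energy in the shell is at most $Ct+o(1)$. By lower semicontinuity and positivity of the integrand,
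$$J_m(v,B_r^+)\le\liminf_kJ_{m_k}(v_k,B^+_{r+t})\le J_m(w,B_r^+)+Ct .$$
Now let $t\to0$. ∎

### 6.2. Monotonicity formula and proof of Proposition 2.2

By Proposition 2.1 and Lemmas 3.1 and 6.1, the blow-up limits exist and are non-zero global minimizers. Homogeneity follows from Weiss's argument [W].

Let $v=u_{x_0,r_0}$, $m=m(x_0)$, $V=v-mx_d$ and $S_r=\partial B_r\cap\mathbb H$. Then
$$E(r):=J_m(v,B_r^+)=\int_{B_r^+}\big(|\nabla V|^2+\mathbf 1_{\{v>0\}}-m^2\big).$$
Compare $v$ with the one-homogeneous extension of its trace on $S_r$. By Lemma 3.1, for almost every $r$,
$$E(r)\le\frac rd\Big(E'(r)+\int_{S_r}\Big(\frac{V^2}{r^2}-(\partial_rV)^2\Big)\Big)+Cr^{d+\delta}.$$
It follows that
$$\frac d{dr}\Big(\frac{E(r)}{r^d}-\frac1{r^{d+1}}\int_{S_r}V^2\Big)\ge\frac1{r^d}\int_{S_r}\Big(\partial_rv-\frac vr\Big)^2-Cr^{\delta-1}.$$
The quantity being differentiated is bounded, because $v$ is Lipschitz and $v(0)=0$. Hence
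$$\int_{B_1^+}|x|^{-d-2}(x\cdot\nabla v-v)^2<\infty .$$
This integral is scale invariant. By lower semicontinuity it vanishes for every blow-up limit, which is therefore one-homogeneous. ∎

### 6.3. Splitting off a line

**Lemma 6.2.** *A blow-up limit of a cone at a contact point $z\ne0$ is invariant in the direction $z$. If a cone is invariant in a horizontal direction, its cross-section is a cone in one dimension less. There are no cones in dimension one.*

*Proof.* By homogeneity, $v_{z,r}(y+tz)=(1+rt)\,v_{z,r}\big(y/(1+rt)\big)$. Letting $r\to0$ gives the first claim.

Suppose the cross-section had a strictly better competitor. Use it along a long cylinder and interpolate linearly at the two ends. The gain grows with the length while the cost stays bounded, a contradiction.

In dimension one, let $v=cx$ with $c>0$, and consider the competitors $(c+t(x-1))^+$ on $[0,1]$. Their energy is $t^2-2mt+1$ for $0<t\le c$, and $c(t+1/t-2m)$ for $t\ge c$. A minimum at $t=c$ would require both $c\le m$ and $c\ge1$. ∎

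## 7. Regularity of $\mathrm{Reg}(u)$

We treat the wall and the interior together. Fix $\kappa>0$ and assume $|m|\le1-\kappa$.

- At the wall, $D=B_1^+$, the *admissible* slopes are the vectors $p\in S_m$, and $\Sigma=\{p\cdot x>0,\ x_d>0\}$.
- In the interior, $D=B_1$, every unit vector is admissible, and $\Sigma=\{p\cdot x>0\}$. All conditions on the wall are then omitted.

### 7.1. The linearized problem

Write $\Sigma=\{\rho>0,\ 0<\theta<\Theta\}\times\mathbb R^{d-2}$ in cylindrical coordinates $(\rho,\theta,x'')$. Here $\Theta=\arccos(-m)<\pi$ at the wall and $\Theta=\pi$ in the interior. Set $\gamma=\pi/\Theta$.

Let $\mathcal P$ be the span of the harmonic functions of the form
$$\rho^{j\gamma}\cos(j\gamma\theta)\,P(\rho^2,x''),\qquad j=0,1,2,\dots,\quad P\text{ a polynomial}.$$
They are $C^1$ in $\overline\Sigma$ and have zero normal derivative on the faces. Put
$$K=\overline\Sigma\cap\overline B_{1/2},\qquad S=\overline\Sigma\cap\partial B_{1/2},\qquad\|\phi\|=\|\phi\|_{L^2(S)}.$$
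A function $\phi\in C^\infty(\mathbb R^d)$ is a *strict supersolution* if
$$\Delta\phi<0\ \text{ on }K,\qquad p\cdot\nabla\phi<0\ \text{ on }K\cap\{p\cdot x=0\},\qquad\partial_d\phi<0\ \text{ on }K\cap\{x_d=0\}.$$
It is a *strict subsolution* if $-\phi$ is a strict supersolution.

**Lemma 7.1.** *(a) The traces of $\mathcal P$ are dense in $C(S)$.*

*(b) Every $\phi\in\mathcal P$ is a uniform limit on $K$ of strict supersolutions, and also of strict subsolutions.*

*(c) There are $C$ and $\mu>1$, depending on $d$ and $\kappa$, with the following property. For $\phi\in\mathcal P$, the vector $\xi=\nabla\phi(0)$ is tangent at $p$ to the set of admissible slopes, and*
$$|\phi(0)|+|\xi|\le C\|\phi\|,\qquad|\phi(x)-\phi(0)-\xi\cdot x|\le C|x|^\mu\|\phi\|\quad\text{in }\overline\Sigma\cap B_{1/4}.$$

*Proof.* (a) Apply Fejér's theorem in $\theta$ and Weierstrass's theorem in $x''$, noting that the Fourier coefficients with $j\ge1$ vanish where $\rho=0$. This shows that the functions $\rho^{j\gamma}\cos(j\gamma\theta)\,q(x'')$, with $q$ a polynomial, span a dense subspace of $C(S)$. Next,
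$$\Delta\big(\rho^{j\gamma}\cos(j\gamma\theta)P\big)=\rho^{j\gamma}\cos(j\gamma\theta)\,L_jP,\qquad L_j=\Delta+2j\gamma\rho^{-1}\partial_\rho .$$
The map $P\mapsto L_j\big((\tfrac14-|x|^2)P\big)$ preserves the polynomials in $(\rho^2,x'')$ of degree at most $n$ in $x$. It is injective, since by Green's formula an element of $\mathcal P$ vanishing on $S$ is zero. So it is surjective. Choosing $P$ with image $-L_jq$ gives an element of $\mathcal P$ with the required trace.

(b) Fix $z\in\Sigma$ and consider $\phi(x+t'z)\mp t|x+z|^2$ with $0<t'\ll t\ll1$. These functions are smooth near $K$. They satisfy the strict inequalities because $\phi\in C^1(\overline\Sigma)$. Extend them smoothly to $\mathbb R^d$.

(c) The function $\phi$ is a finite sum of homogeneous elements of $\mathcal P$. Those of different degrees are orthogonal in $L^2(\Sigma\cap\partial B_r)$. The part of degree at most one is $\phi(0)+\xi\cdot x$, where $\xi\perp p$, and $\xi\perp e_d$ at the wall.

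All other degrees are at least $\min\{\gamma,2\}>1$ at the wall, and at least $2$ in the interior. So the remainder has $L^2$-mean at most $Cr^\mu\|\phi\|$ on $\Sigma\cap B_r$. The local bound for Neumann solutions in a Lipschitz domain makes this estimate pointwise. ∎

### 7.2. The improvement-of-flatness lemma

We say that $v$ is *$(\varepsilon,p)$-flat in $B_r$* if
$$(p\cdot x-\varepsilon r)^+\le v\le(p\cdot x+\varepsilon r)^+\qquad\text{in }D\cap B_r.$$

**Lemma 7.2.** *There is $C=C(d,\kappa)$ such that, for every sufficiently small $\lambda>0$ and every $L$, the following holds for $\varepsilon\le\varepsilon_0(d,\kappa,L,\lambda)$.*

*Let $v$ be an $L$-controlled $\varepsilon^{d+3}$-minimizer of $J_m$ in $D$ with $0\in\Gamma_v$. Suppose that $v$ is $(\varepsilon,p)$-flat in $B_1$, with $p$ admissible. Then $v$ is $(\varepsilon/2,\tilde p)$-flat in $B_\lambda$, for an admissible $\tilde p$ with $|\tilde p-p|\le C\varepsilon$.*

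*Proof.* It suffices to take sequences $v_k$, $\varepsilon_k\to0$, $m_k\to m$ and $p_k\to p$ that satisfy the hypotheses, and to prove the conclusion along a subsequence. Let $\Sigma$ be the set associated with $p$.

*Step 1. Comparison.* Let $\phi$ be a strict supersolution and $b=p_k\cdot x+\varepsilon_k\phi$. We claim that
$$v_k\le b^+\ \text{ on }D\cap\partial B_{1/2}\quad\Longrightarrow\quad v_k\le(b+o(\varepsilon_k))^+\ \text{ in }D\cap B_{1/4},\tag{7.1}$$
and that the same holds for strict subsolutions with the inequalities reversed.

Let $G=D\cap B_{1/2}$. Integration by parts shows that, among competitors in $G$, the energy $J_{m_k}(w,G)$ differs by a constant from
$$I(w)=\int_{G\cap\{w>0\}}\big(|\nabla w-\nabla b|^2+1-|\nabla b|^2\big)-2\int_Gw\,\Delta b+2\int_{B'_{1/2}}(m_k-\partial_db)\,w .$$

Take $w=\min\{v_k,b^+\}$. By flatness, $\{w\ne v_k\}$ lies in $\{p_k\cdot x>-C\varepsilon_k\}$. The set where exactly one of $w$ and $v_k$ vanishes lies in $\{|p_k\cdot x|\le C\varepsilon_k\}$. For large $k$ we therefore have:

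- $\Delta b\le-c\varepsilon_k$ on the first set;
- $\partial_db\le m_k$ where the first set meets the wall;
- $|\nabla b|\le1$ on the second set.

Moreover $\nabla w=\nabla b$ where $0<w\ne v_k$. Hence
$$\varepsilon_k^{d+3}\ge I(v_k)-I(w)\ge c\,\varepsilon_k\int_G|v_k-w| .$$
For a subsolution take $w=\max\{v_k,b^+\}$. The three inequalities and the sign of $v_k-w$ are all reversed, and the same estimate results.

Since $v_k-w$ is uniformly Lipschitz,
$$|v_k-w|\le t_k:=C\varepsilon_k^{(d+2)/(d+1)}=o(\varepsilon_k).$$
This proves the claim for subsolutions. For supersolutions it gives $v_k\le b^++t_k$. If $x\in B_{1/4}$ and $v_k(x)>0$, non-degeneracy forces $b>0$ somewhere in $B_{2Lt_k}(x)$. Thus $b(x)\ge-Ct_k$, and (7.1) follows.

*Step 2. Convergence away from the boundary.* Let $f_k=(v_k-p_k\cdot x)/\varepsilon_k$. On a ball compactly contained in $\Sigma\cap B_1$ we have $v_k>0$ and $|f_k|\le1$ for large $k$. The harmonic replacement $h_k$ of $v_k$ in this ball satisfies $\int|\nabla(v_k-h_k)|^2\le\varepsilon_k^{d+3}$.

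By the Poincaré inequality and the Lipschitz bounds, $|v_k-h_k|\le C\varepsilon_k^{(d+3)/(d+2)}=o(\varepsilon_k)$ on smaller balls. The functions $(h_k-p_k\cdot x)/\varepsilon_k$ are harmonic and bounded by $1$. So a subsequence of $f_k$ converges locally uniformly in $\Sigma\cap B_1$ to a continuous function $f$ with $|f|\le1$.

*Step 3. Trapping between two barriers.* Fix a small $t>0$. Choose $g^\pm\in C(S)$ such that
$$|g^\pm|\le2,\qquad g^\pm=\pm2\ \text{ near }\partial\Sigma,\qquad g^-<f<g^+\ \text{ on }S\cap\Sigma,\qquad\|g^+-g^-\|<t .$$
By Lemma 7.1(a), approximate $g^\pm$ by $\phi^\pm\in\mathcal P$. By Lemma 7.1(b), approximate $\phi^+$ by a strict supersolution $\tilde\phi^+$ and $\phi^-$ by a strict subsolution $\tilde\phi^-$. If the approximations are close enough, then for large $k$
$$(p_k\cdot x+\varepsilon_k\tilde\phi^-)^+\le v_k\le(p_k\cdot x+\varepsilon_k\tilde\phi^+)^+\qquad\text{on }D\cap\partial B_{1/2}.\tag{7.2}$$
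Near $\partial\Sigma$ this follows from flatness, and in the rest of $\Sigma$ from Step 2. Elsewhere all three functions vanish.

By Step 1, (7.2) holds in $D\cap B_{1/4}$ with $\tilde\phi^\pm$ replaced by $\tilde\phi^\pm\pm o(1)$. Since $0\in\Gamma_{v_k}$, we get $\tilde\phi^-(0)\le0\le\tilde\phi^+(0)$.

Apply Lemma 7.1(c) to $\phi^+$ and to $\phi^+-\phi^-$. With $\xi=\nabla\phi^+(0)$ we obtain $|\xi|\le C$ and
$$|\tilde\phi^\pm-\xi\cdot x|\le C(t+\lambda^\mu)\le\lambda/4\qquad\text{in }\overline\Sigma\cap\overline B_\lambda,$$
provided that $\lambda$ is small in terms of $d,\kappa$ and $t=\lambda^\mu$. The bound $\lambda/3$ then holds in a neighbourhood of this set. In the rest of $D\cap B_\lambda$, all the functions involved vanish for large $k$.

Since $\xi$ is tangent to the admissible slopes, there are admissible $\tilde p_k=p_k+\varepsilon_k\xi+o(\varepsilon_k)$. For large $k$, the function $v_k$ is $(\varepsilon_k/2,\tilde p_k)$-flat in $B_\lambda$. ∎

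### 7.3. Proof of Theorem 2.3

Assume that $p=se_1+me_d$. Fix $\lambda$ as in Lemma 7.2, so small that the exponent defined by $\lambda^\alpha=1/2$ satisfies $(d+3)\alpha\le\delta$. Take $\varepsilon_1$ small, and then $\varepsilon\ll\varepsilon_1^{d+3}$. As at the end of Step 1 above, non-degeneracy shows that $u$ is $(C\varepsilon,p)$-flat in $B_{3/4}$.

We claim that for each $x\in\Gamma_u\cap B_{1/16}$ there is a vector $q_x$ with $|q_x-p|\le C\varepsilon_1$ such that, for $y\in B^+_{1/8}(x)$,
$$\big(q_x\cdot(y-x)-C\varepsilon_1|y-x|^{1+\alpha}\big)^+\le u(y)\le\big(q_x\cdot(y-x)+C\varepsilon_1|y-x|^{1+\alpha}\big)^+.\tag{7.3}$$

*Contact points.* Let $z\in\Gamma_u'\cap B_{1/8}$. Then $u_{z,1/2}$ is $2L$-controlled, and it is $(\varepsilon_1,p_0)$-flat for some $p_0\in S_{m(z)}$ with $|p_0-p|\le C\varepsilon$. By Lemma 3.1, $u_{z,r}$ is a $C\varepsilon r^\delta$-minimizer. So Lemma 7.2 can be iterated, and $u_{z,\lambda^j/2}$ is $(2^{-j}\varepsilon_1,p_j)$-flat with $|p_{j+1}-p_j|\le C2^{-j}\varepsilon_1$.

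Hence $z$ is regular. Also (7.3) holds at $z$, even for $y\in B^+_{1/4}(z)$, with $M_z^Tq_z=\sqrt{Q(z)}\lim p_j$.

*Interior points.* Let $x\in\Gamma_u\cap B_{1/16}$ with $x_d>0$. Let $z$ be a nearest contact point and $r=|x-z|$. By (7.3) at $z$, we have $|q_z\cdot(x-z)|\le C\varepsilon_1r^{1+\alpha}$.

Suppose that $x_d+\varepsilon_1r$ were much smaller than $r$. On the line $(x',0)+te_1$, the function $u$ would vanish at $t=-C(x_d+\varepsilon_1r)$ and be positive at $t=C(x_d+\varepsilon_1r)$. This would give a contact point closer to $x$ than $z$. Therefore $r\le Cx_d$ when $\varepsilon_1$ is small.

It follows that $u_{x,x_d/2}$ is $(C\varepsilon_1r^\alpha,p_0)$-flat in the full ball $B_1$, now with $p_0=M_x^Tq_z/|M_x^Tq_z|$. Since $(d+3)\alpha\le\delta$, we can iterate the interior case of Lemma 7.2. This gives (7.3) for $|y-x|\le x_d/4$, with $|q_x-q_z|\le C\varepsilon_1r^\alpha$. For larger $|y-x|$, (7.3) follows from the estimate at $z$.

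*The graph.* For $x,y\in\Gamma_u$ near $0$, (7.3) implies
$$|q_x\cdot(y-x)|\le C\varepsilon_1|y-x|^{1+\alpha},\qquad|q_x-q_y|\le C\varepsilon_1|y-x|^\alpha .$$
For the second bound, compare the two expansions on $B^+_{|x-y|}(x+C|x-y|e_1)$, where $u>0$.

Since $q_x\cdot e_1\ge s/2$, each line parallel to $e_1$ meets $\Gamma_u$ at most once near $0$. By (7.3) at $0$, the function $u$ passes from zero to positive values along each such line that runs close enough to $0$. Thus $\Omega_u=\{x_1>\psi\}$ near $0$, and the two bounds say that $\psi\in C^{1,\alpha}$. ∎

## 8. Stable homogeneous solutions

In this section $u$ is a cone and $d\in\{2,3\}$. It is harmonic in $\Omega_u$ and satisfies $\partial_du=m$ on $\Omega_u\cap\{x_d=0\}$. Away from the wall, the facts of Section 2.1 apply.

### 8.1. Piecewise linear cones

**Lemma 8.1.** *If $D^2u=0$ in $\Omega_u$, then $u$ is flat.*

*Proof.* Each component of $\Omega_u\cap\{x_d>0\}$ has the form $\{p\cdot x>0,\ x_d>0\}$, with $u=p\cdot x$ on it. The case $p\parallel e_d$ is excluded by Lemma 6.2. The boundary conditions then give $p\in S_m$.

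Two such components can be disjoint, with no common face, only if their horizontal slopes are opposite and $m<0$. By Lemma 6.2 it remains to exclude $u=(s|x_1|+mx_2)^+$ in the plane. This candidate also appears in [FTV, Section 7].

Let $w=(s\max\{|x_1|,1\}+mx_2)^+$. It differs from $u$ only in the rectangle $R=[-1,1]\times[0,s/|m|]$. The energy density of $u$ is $2s^2$ on half of $R$ and zero on the rest. That of $w$ is $s^2$ on all of $R$. So $w$ would be a minimizer too. But $w$ is not harmonic in its positivity set. ∎

Homogeneity gives $D^2u\,x=0$. In the plane, together with $\Delta u=0$, this forces $D^2u=0$. So Theorem 2.4 holds for $d=2$. From now on $d=3$.

### 8.2. The stability inequality

By Lemma 6.2 and the planar case, all non-zero contact points are regular. Let $U$ be a component of $\Omega_u\cap\mathbb S^2\cap\{x_3>0\}$. By Theorem 2.3, its boundary consists of finitely many $C^{1,\alpha}$ curves, each contained in $\Gamma_u$ or in the equator. They meet at corners of angle $\Theta<\pi$ and are smooth away from the corners.

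On $\Gamma_u\setminus\Gamma_u'$ let $\nu=-\nabla u$ be the outer normal, and set $H=-\partial_{\nu\nu}u$. Let $\tau$ be a unit tangent to $\Gamma_u\cap\mathbb S^2$. From $|\nabla u|=1$ on $\Gamma_u$, $D^2u\,x=0$ and $\Delta u=0$ we get
$$D^2u\,\nu=-H\nu,\qquad\nabla_\tau\nu=-D^2u\,\tau=-H\tau.\tag{8.1}$$

The next inequality is due to Caffarelli, Jerison and Kenig [CJK] in the interior case; see also [FTV]. We need it only for test functions that vanish near the corners.

**Lemma 8.2.** *If $\varphi$ is smooth on $\overline U$ and vanishes near the corners, then*
$$\int_{\partial U\cap\Gamma_u}H\varphi^2\le\int_U\Big(|\nabla\varphi|^2+\frac14\varphi^2\Big).$$

*Proof.* Let $\zeta$ be smooth on the closed cone over $U$, with compact support disjoint from $\Gamma_u'$. Near its support, extend $\zeta$ smoothly and $u$ harmonically across the free boundary. For small $t$ put $u_t=u+t\zeta$, and let $\Omega_t$ and $\Gamma_t$ be the perturbed cone and free boundary.

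Differentiate the energy and integrate $(\nabla u-me_3)\cdot\nabla\zeta$ by parts. No wall term appears, and we find
$$\frac d{dt}J_m(u_t^+)=2t\int_{\Omega_t}|\nabla\zeta|^2+\int_{\Gamma_t}\frac{\zeta}{|\nabla u_t|}\big(1-|\nabla u|^2+t^2|\nabla\zeta|^2\big).$$
The surface $\Gamma_t$ lies at signed distance $t\zeta+O(t^2)$ from $\Gamma_0$. By (8.1), $1-|\nabla u|^2=-2tH\zeta+O(t^2)$ on it. Minimality therefore gives
$$\int_{\Gamma_0}H\zeta^2\le\int_{\Omega_0}|\nabla\zeta|^2.$$
Take $\zeta=|x|^{-1/2}\chi(\epsilon\log|x|)\,\varphi(x/|x|)$ with $0\neq\chi\in C_c^\infty(\mathbb R)$, and let $\epsilon\to0$. ∎

### 8.3. An auxiliary Neumann problem

**Lemma 8.3.** *Let $v\in L^\infty(U)$ have mean zero. Let $g\in H^1(U)$ be a weak solution of $-\Delta g=v$ on the sphere, with $\partial_\nu g=0$ on $\partial U$. Then $\nabla g$ is bounded.*

*Proof.* Only the corners need attention. Let $z$ be a conformal coordinate centred at a corner, and let $\gamma=\pi/\Theta>1$. The map $z\mapsto z^\gamma$ opens the corner into a $C^{1,\alpha/\gamma}$ curve. A second conformal map straightens this curve, and it is bi-Lipschitz by the Kellogg–Warschawski theorem [P, Chapter 3].

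In the resulting coordinate $\omega$ we have $|\omega|\simeq|z|^\gamma$. The even reflection of $g$ satisfies $|\Delta_\omega g|\le C|\omega|^{2/\gamma-2}$. The right-hand side is in $L^q$ for $q=2\gamma/(2\gamma-1)\in(1,2)$. Hence $g\in W^{2,q}\subset C^{0,1/\gamma}$ in the variable $\omega$, which means that $|g(z)-g(0)|\le C|z|$.

The scaled $C^{1,\alpha}$ estimate for the Neumann problem on the sets $\{r<|z|<2r\}$ now bounds $\nabla g$ independently of $r$. ∎

### 8.4. Proof of Theorem 2.4 for $d=3$

As in [JS], we look for a subsolution that violates stability. Ours comes from Bochner's formula for the function $g$, and it involves only first derivatives of $u$.

The horizontal directions form a plane. So there is a horizontal unit vector $e$ such that $v=\partial_eu$ has mean zero on $U$. The function $v$ is bounded, zero-homogeneous and harmonic, and hence harmonic on the sphere. Let $g$ be as in Lemma 8.3, and set
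$$\Psi=v^2+|\nabla g|^2 .$$
This function is bounded, and it is smooth on $\overline U$ away from the corners.

*Boundary condition.* On $\Gamma_u$, (8.1) gives $\partial_\nu v=Hv$. Differentiating $\partial_\nu g=0$ along $\tau$ gives $\nabla^2g(\tau,\nu)=H\partial_\tau g$. On the equator we have $\partial_\nu v=0$, and $\nabla^2g(\tau,\nu)=0$ because the equator is a geodesic. Thus
$$\partial_\nu\Psi=2H\Psi\ \text{ on }\Gamma_u,\qquad\partial_\nu\Psi=0\ \text{ on the equator}.\tag{8.2}$$

*Interior inequality.* Put $X=\nabla v-\frac12\nabla g$ and $Y=\nabla^2g+\frac12v\,\mathrm{Id}$. Bochner's formula on $\mathbb S^2$ and $\Delta g=-v$ give
$$\tfrac12\Delta\Psi=|\nabla v|^2+|\nabla^2g|^2+|\nabla g|^2-\nabla g\cdot\nabla v=|X|^2+|Y|^2+\tfrac34|\nabla g|^2+\tfrac12v^2 .$$
Also $\frac12\nabla\Psi=vX+Y\nabla g$. For $t>0$ let $\varphi=\sqrt{\Psi+t}$. By the Cauchy–Schwarz inequality, $|\nabla\varphi|^2\le|X|^2+|Y|^2$. Hence
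$$\varphi\Delta\varphi=\tfrac12\Delta\Psi-|\nabla\varphi|^2\ge\tfrac12\Psi.\tag{8.3}$$

*Conclusion.* Let $\chi$ be a smooth cut-off that vanishes near the corners. Apply Lemma 8.2 to $\chi\varphi$ and integrate by parts. By (8.2) and (8.3),
$$0\le\int_U\Big(\varphi^2|\nabla\chi|^2-\tfrac12\chi^2\Psi+\tfrac14\chi^2\varphi^2\Big)-t\int_{\partial U\cap\Gamma_u}H\chi^2 .$$
Letting $t\to0$ gives
$$\frac14\int_U\chi^2\Psi\le\int_U\Psi|\nabla\chi|^2 .$$
Points have zero capacity on a surface, and $\Psi$ is bounded. So we can let $\chi\to1$ while the right-hand side tends to zero. Thus $\Psi=0$, and $\partial_eu=0$ in the cone over $U$.

There the trace-free matrix $D^2u$ annihilates both $e$ and $x$, so it vanishes. This holds for every component $U$, and Lemma 8.1 shows that $u$ is flat. ∎

**Remark 8.4.** For $d=4$ and $-\Delta g=2v$, the same computation gives $\varphi\Delta\varphi\ge\Psi$. This matches the Hardy constant $(d-2)^2/4=1$. The obstruction is (8.2). The term $H|\nabla g|^2$ is replaced by the second fundamental form of $\Gamma_u$ evaluated on $\nabla g$, which can be larger when the zero set is not locally convex.
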